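\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Logical Aspects of Rigidity and (In)Discernibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\LS}{\mathcal{L}_S}
\newcommand{\Linf}{L_{\infty\infty}}

\begin{document}
\maketitle

\begin{abstract}
Krause has argued that, since every structure can be extended to a rigid one, weakly discernible objects described in ZF are also absolutely discernible. In this paper I determine exactly when rigidity supports this conclusion without the help of names. Over ZF, the statement that the elements of every rigid structure are absolutely discernible in infinitary logic is equivalent to the axiom of choice. If choice fails in any way, every graph lies in a rigid graph whose vertices are all weakly discernible and of which no two are absolutely discernible. Moreover, every structure then has a rigid extension in which nothing new is definable on the old domain. The results hold in a general form that also characterizes Blass's axiom of small violations of choice. It follows that the definability theorems of Krasner and McGee are equivalent to choice. I close with the consequences for the individuality of quanta.
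\end{abstract}

\centerline{--------------------------------}
{\sf{\footnotesize ``There is no such thing as two individuals indiscernible from each other.'' (Leibniz, fourth paper to Clarke, \S4)}}

\section{Introduction}

Muller \& Saunders [2008] maintain that fermions are discerned by relations, although not by properties. Krause [2008] replies that this position is unstable once the underlying mathematics is taken into account. In ZF, a structure becomes \emph{rigid} (it has no automorphism but the identity) when the singletons of its elements are added to it. He concludes that the relational form of the Principle of the Identity of Indiscernibles, PII-R, implies the absolute form, PII-A.

The argument is correct, but it gives every object a name, which is what a defender of relational objects will refuse. A much stronger argument would use rigidity alone: \emph{however} the symmetries are removed, each object acquires a property that distinguishes it. With the axiom of choice (AC) this is true, provided that infinitely long formulas are admitted. It follows from the abstract Galois theory of Krasner [1938] and Sebasti\~ao e Silva, according to which the relations invariant under automorphisms are those definable in $\Linf$. Modern versions are in da Costa \& Rodrigues [2007], Rodrigues et al.\ [2010] and Bonnay \& Engstr\"om [2018], and McGee [1996] proved the counterpart for logical operations.

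Work on rigidity without choice has dealt mainly with existence. Hamkins \& Palumbo [2012] and Howard \& Tachtsis [2016] study the principle that every set carries a rigid relation. Chen \& Ju [2026] and ChatGPT \& Ju [2026] also study the principle, provable with foundation, that every set embeds in a rigid graph. The closest precedent to what follows is in Pinsky [2023]: in two particular permutation models the atoms form a linear order, or a random graph, which is homogeneous from outside and rigid from inside. Such examples show that rigidity can come apart from discernibility. They do not say which failures of choice make it do so, or for which structures.

I shall show that \emph{every} failure of choice does it, and for \emph{every} structure. As far as I know, Theorems 2 and 3 below, and the implications in Theorem 1 that lead back to choice, are new. The tools have a history. Surjective inverse systems with trivial limit go back to Higman \& Stone [1954]. Torsors were used to detect failures of choice by Blass [1983], and words in free groups to make choices by Howard [1985]. The coding of relations by graphs is standard (see Pinsky [2023]), and the use of weak Cartesian products to make unlike vertices alike is an idea of Imrich (see Hammack et al.\ [2011]).

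Let us begin by fixing the languages.

\section{Discernibility in a rigid structure}

I work in ZF, with foundation and without choice. Structures are non-empty and relational, with any set of finitary relations. Graphs are undirected and have no loops. An \emph{expansion} of $M$ adds relations on the same domain. An \emph{extension} of $M$ may add points as well; it keeps the relations of $M$ unchanged and adds finitely many new ones, among them a predicate for the old domain.

\subsection{Infinitary languages}

Without choice, we must say over how many variables we may quantify at once. Fix a non-empty set $S$ with an injection $\langle\cdot,\cdot\rangle:S\times S\to S$. Call a set \emph{small} if it is empty or is a surjective image of $S\times\alpha$ for some ordinal $\alpha$. Finite sets are small. So are subsets and images of small sets, unions of two small sets, and products of a small set with $\omega$.

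The reader may keep in mind the case $S=\{0\}$. There `small' means well-orderable, and `every set is small' is AC. But any given set $T$ is small for a suitable $S$, namely $\omega\times T^{<\omega}$. Hence `for some $S$, every set is small' is the axiom SVC of small violations of choice (Blass [1979]).

The language $\LS$ has a variable $x_u$ for every set $u$. Its formulas are built from the atomic ones, identity included, by negation, by conjunction of \emph{any} set of formulas, and by existential quantification over any \emph{small} set of variables. No parameters are allowed. By $\Linf$ I mean the usual language, in which both conjunctions and variables are indexed by ordinals. Whatever $\Linf$ expresses is expressed by every $\LS$.\footnote{The blocks of quantifiers have unbounded length. When their length is bounded, non-isomorphic equivalent structures exist already in ZFC; see Nadel \& Stavi [1978].}

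Unless I say otherwise, `formula' and `definable' refer to $\LS$. Two elements are \emph{absolutely discernible} if some formula $\varphi(x)$ holds of just one of them, and \emph{indiscernible} otherwise. They are \emph{weakly discernible} if they stand in some definable irreflexive and symmetric relation.

\subsection{What will be shown}

\begin{theorem}
For each $S$ the following are equivalent.
\begin{itemize}
\item[(a)] Every set is small.
\item[(b)] In every structure, every relation invariant under the automorphisms is definable.
\item[(c)] In every rigid structure, any two distinct elements are absolutely discernible.
\item[(d)] Every rigid graph with more than one vertex has two absolutely discernible vertices.
\item[(e)] Any two rigid graphs that satisfy the same sentences are isomorphic.
\end{itemize}
For $S=\{0\}$, each of {\rm(b)--(e)} is thus equivalent to AC. The same holds when {\rm(b)--(e)} are read in $\Linf$.
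\end{theorem}

\begin{theorem}
Suppose that some set is not small. Then every graph is isomorphic to an induced subgraph of a connected rigid graph in which any two distinct vertices are weakly discernible, by one first-order formula without identity, and no two vertices are absolutely discernible.
\end{theorem}

\begin{theorem}
Suppose that some set is not small. Let $M$ be any structure and $M^+$ any expansion of it. Then $M$ has an extension $N$ such that
\begin{itemize}
\item[(i)] restriction to $M$ is an isomorphism of $\Aut(N)$ onto $\Aut(M^+)$;
\item[(ii)] a relation on the domain of $M$ is definable in $N$ if and only if it is definable in $M$.
\end{itemize}
In particular, taking for $M^+$ the expansion by all singletons, $M$ has a rigid extension that satisfies {\rm(ii)}.
\end{theorem}

One direction of Theorem 1 is the classical argument, which I recall. Suppose that the domain of $M$ is small. Let $\Delta$ be the conjunction of $\forall y\bigvee_{m\in M}y=x_m$ with all the atomic and negated atomic formulas true under the assignment $x_m\mapsto m$. An assignment in a structure $M'$ satisfies $\Delta$ exactly when it describes an isomorphism of $M$ onto $M'$. So the sentence $\exists(x_m)_{m\in M}\,\Delta$ characterizes $M$, and an invariant relation $Q\subseteq M^n$ is defined by
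\[
\exists(x_m)_{m\in M}\Big(\Delta\wedge\bigvee_{(m_1,\ldots,m_n)\in Q}\ \bigwedge_{k=1}^{n}y_k=x_{m_k}\Big).
\]
Thus (a) implies (b) and (e). Under AC these formulas can be written in $\Linf$. The implications from (b) to (c) and from (c) to (d) are immediate. It remains to refute (d) and (e) when (a) fails. The counterexamples will serve for $\Linf$ as well, since that language expresses no more than $\LS$.

\subsection{Back and forth without choice}

The next two lemmas are versions of the method of Karp [1965]. I give the proofs to show that they use no choice.

\begin{lemma}\label{bf}
Let $\mathcal F$ be a set of partial isomorphisms from $M$ to $M'$. Suppose that for all $f\in\mathcal F$ and all small $Y\subseteq M$ and $Y'\subseteq M'$, some $f'\supseteq f$ in $\mathcal F$ has $Y\subseteq\dom f'$ and $Y'\subseteq\ran f'$. Then
\[
M\models\varphi[v]\quad\text{iff}\quad M'\models\varphi[f\circ v]
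\]
for every $f\in\mathcal F$, every formula $\varphi$, and every assignment $v$ of its free variables in $\dom f$.
\end{lemma}

\begin{proof}
Use induction on $\varphi$, for all $f$ at once. Only the quantifier step needs comment. If an existential formula holds on one side, take one witnessing assignment. The values of the quantified variables form a small set. Extend $f$ to cover that set, and apply the induction hypothesis.
\end{proof}

Call a partial map $h$ from $M$ to $M$ \emph{elementary} if it preserves all formulas in the sense just displayed. By substitution of variables, it suffices to test this on the assignment $x_a\mapsto a$, for $a\in\dom h$.

\begin{lemma}\label{types}
In any structure $M$:
\begin{itemize}
\item[(i)] a relation is definable if it never separates two tuples that satisfy the same formulas;
\item[(ii)] if $h$ is elementary with small domain and $Y\subseteq M$ is small, then $h$ extends to an elementary map with small domain whose domain and range both include $Y$.
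\end{itemize}
\end{lemma}

\begin{proof}
Fix a set $U$ of variables, and consider formulas whose free variables are in $U$. By Collection there is a set $\Phi$ of them, closed under negation, such that two assignments $U\to M$ separated by some formula are separated by a member of $\Phi$. Let $\psi_v$ be the conjunction of the members of $\Phi$ true of $v$. It holds exactly of the assignments that satisfy the same formulas as $v$.

For (i), take the disjunction of the $\psi_v$ over the tuples $v$ in the relation. For (ii), put $A=\dom h$ and let $v$ be the assignment $x_a\mapsto a$, for $a\in A\cup Y$. The formula $\exists(x_a)_{a\in Y\setminus A}\,\psi_v$ holds of the elements of $A$, hence of their images under $h$. A witness extends $h$ to an elementary map on $A\cup Y$. Now do the same with the inverse map.
\end{proof}

\section{The failure of choice enters}

From here to the end of Section 6, \emph{assume that some set is not small}.

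\begin{lemma}\label{family}
There is a family $(A_x)_{x\in X}$ of non-empty sets with no choice function, such that for every small set $P$ of partial choice functions there is a partial choice function with domain $\bigcup_{p\in P}\dom p$.
\end{lemma}

\begin{proof}
Let $Y$ be a set that is not small. Let $X$ be the set of its non-empty subsets, and let $A_x$ be the set of non-empty partial functions from $S$ into $x$.

Suppose that $\sigma$ is a choice function for this family. Define
\[
Y_\xi=Y\setminus\bigcup_{\eta<\xi}\ran\sigma(Y_\eta)
\]
by recursion, for as long as the earlier terms are non-empty. The sequence decreases strictly, so $Y_\alpha=\emptyset$ for some $\alpha$. Then $(s,\xi)\mapsto\sigma(Y_\xi)(s)$ maps a subset of $S\times\alpha$ onto $Y$. This makes $Y$ small, a contradiction.

Now let $P$ be small. We may suppose it non-empty and list it as $p_{s,\xi}$, for $(s,\xi)\in S\times\alpha$. For $x$ in the union of the domains, take the least $\xi$ such that $x\in\dom p_{s,\xi}$ for some $s$, and put
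\[
p(x)=\{(\langle s,s'\rangle,y): x\in\dom p_{s,\xi}\text{ and }(s',y)\in p_{s,\xi}(x)\}.
\]
Since the pairing is injective, $p(x)$ is a non-empty partial function from $S$ into $x$. So $p$ is the required partial choice function.
\end{proof}

Fix such a family. Let $E$ be the set of its partial choice functions, $D$ the set of their domains, and $E_d$ the set of those with domain $d$. The set $D$ contains $\emptyset$ and all singletons from $X$, and it is closed under subsets and finite unions.

Fix also a graph $\Gamma$. Let $W=V_\lambda$, where $\lambda>\omega$ is any limit ordinal such that $E$ and the vertex set of $\Gamma$ belong to $W$. Then $W$ is transitive and closed under forming finite sequences.

For $d\in D$, let $G_d$ be the free group on $W\times E_d$. Its elements are reduced words, so $G_d\subseteq W$. Write $[w]$ for the generator $(w,\emptyset)$ of $G_\emptyset$. For $c\subseteq d$ we have two kinds of homomorphisms.
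\begin{itemize}
\item \emph{Restriction}, $g\mapsto g|c$, goes from $G_d$ to $G_c$. It sends the generator $(w,p)$ to $(w,p|c)$. Restrictions compose in the evident way.
\item For each $q\in E_d$, \emph{lifting}, $g\mapsto g^q$, goes from $G_c$ to $G_d$. It sends $(w,p)$ to $(w,\,p\cup q|(d\setminus c))$.
\end{itemize}
Clearly $g^q|c=g$. So a single $q$ lifts all the elements of $G_c$ at once, and this is what will spare us infinitely many choices. Nevertheless, no non-trivial element can be lifted coherently all the way.

\begin{lemma}\label{thread}
Suppose that $g_d\in G_d$ for each $d\in D$, and that $g_d|c=g_c$ whenever $c\subseteq d$. Then $g_d=1$ for all $d$.
\end{lemma}

\begin{proof}
Suppose that $g_c\neq1$. For each $x\in X$, the element $g_{c\cup\{x\}}$ restricts to $g_c$, so it is a non-empty reduced word. Its first letter is $(w_x,p_x)^{\pm1}$, where $x\in\dom p_x$. Then $x\mapsto p_x(x)$ is a choice function for the whole family, a contradiction.
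\end{proof}

Let $K_d$ be the kernel of the restriction from $G_d$ to $G_\emptyset$. For $i\in W$ put
\[
T_i(d)=\{t\in G_d: t|\emptyset=[i]\}.
\]
This is a coset of $K_d$, and it contains the generator $(i,p)$ for each $p\in E_d$. Note that $T_i(\emptyset)=\{[i]\}$.

\section{Rigid graphs that look alike}

We now turn these cosets into graphs $B_i$, one for each $i\in W$. Every vertex will have a \emph{role} $r$, taken from a set $R$ that does not depend on $i$. Every role $r$ carries a partial choice function $p_r$, whose domain I denote by $d_r$.

The \emph{ordinary} roles are:
\begin{itemize}
\item $(0,v)$, for each vertex $v$ of $\Gamma$, with $p_r=\emptyset$;
\item $(1,p)$ and $(2,p)$, for each $p\in E$, with $p_r=p$;
\item $(3,p,q,k)$, for $p,q\in E$ with $\dom q\subseteq\dom p$ and $k\in K_{\dom q}$, with $p_r=p$.
\end{itemize}
The \emph{frame} roles all have $p_r=\emptyset$. They are $a_w,b_w,m_w$ for $w\in W$, four anchors $z_1,\ldots,z_4$, ten roles for the paths described below, and an apex $\infty$. Code all the roles as distinct tagged finite sequences of members of $W$. Then $R\subseteq W$ and $R\times\omega\subseteq W$.

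The vertices of $B_i$ are the pairs $(r,t)$ with $r\in R$ and $t\in T_i(d_r)$. A frame role belongs to exactly one vertex, which I denote by the role itself. The edges are the following.
\begin{enumerate}
\item The vertices with roles $(0,v)$ and $(0,v')$ are adjacent when $v$ and $v'$ are adjacent in $\Gamma$.
\item The vertex $((3,p,q,k),t)$ is adjacent to $((1,p),t)$ and to $((2,q),(t|\dom q)\,k)$.
\item A vertex with an ordinary role $r$ is adjacent to $a_r$ and to $z_4$.
\item For each $w$, the vertices $a_w,b_w,m_w$ are adjacent to $z_1,z_2,z_3$ respectively, and $m_w$ is adjacent to $a_w$ and $b_w$. Also, $a_{w'}$ is adjacent to $b_w$ when $w'\in w$.
\item For $n=1,\ldots,4$, a path with $n$ further vertices hangs from $z_n$.
\item The apex is adjacent to every other vertex.
\end{enumerate}
By clause 1, $B_i$ contains $\Gamma$ as an induced subgraph. Observe also that $B_i$ remains connected when the apex is removed.

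\subsection{No global isomorphisms}

\begin{lemma}\label{rigid}
If $f:B_i\to B_j$ is an isomorphism, then $i=j$ and $f$ is the identity.
\end{lemma}

\begin{proof}
We first show that $f$ preserves roles. The apex is the only vertex adjacent to all others, so $f$ preserves it. Remove it. The vertices with just one neighbour are now the ends of the four paths. Starting from the end of the $n$th path, we first meet a vertex with more than two neighbours after $n$ steps, and that vertex is $z_n$. So $f$ preserves each anchor and each path vertex.

Consequently $f$ preserves the set of the $a_w$, the set of the $b_w$, the set of the $m_w$, and the set of vertices with ordinary roles. As $m_w$ links $a_w$ to $b_w$ only, $f$ acts on the first three sets by a single permutation of $W$. By clause 4 this permutation is an automorphism of $(W,\in)$, hence the identity by $\in$-induction. By clause 3, $f$ then preserves the ordinary roles too.

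Write $f(r,t)=(r,f_r(t))$. A vertex of role $(3,p,q,k)$ has exactly one neighbour of role $(1,p)$ and one of role $(2,q)$. So clause 2 gives $f_{(3,p,q,k)}=f_{(1,p)}$, and
\begin{equation}\label{link}
f_{(2,q)}\big((t|\dom q)\,k\big)=\big(f_{(1,p)}(t)|\dom q\big)\,k
\end{equation}
for all $t\in T_i(\dom p)$.

Taking $q=p$ and $k=1$ in (\ref{link}), we get $f_{(2,p)}=f_{(1,p)}$. Call this map $f_p$. Taking $q=p$ and any $k$, we get $f_p(tk)=f_p(t)k$. Since $T_i(\dom p)$ is a coset of $K_{\dom p}$, the element
\[
g_p=f_p(t)\,t^{-1}\in G_{\dom p}
\]
does not depend on $t$. Finally, taking $k=1$, we get $g_q=g_p|\dom q$ whenever $\dom q\subseteq\dom p$.

In particular $g_p$ depends only on $\dom p$, and Lemma \ref{thread} applies. Thus $g_p=1$ for all $p$. For $p=\emptyset$ this says that $[j][i]^{-1}=1$, so $i=j$. The roles with $p_r=\emptyset$ have one vertex each, and for the other roles $f_r$ is one of the maps $f_p$. So $f$ is the identity.
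\end{proof}

\subsection{Many local isomorphisms}

For $d\in D$, let $B_i[d]$ be the induced subgraph on the vertices whose role $r$ has $d_r\subseteq d$. Say that $g\in G_d$ \emph{leads from $i$ to $j$} if $g|\emptyset=[j][i]^{-1}$. For such a $g$, and $(r,t)\in B_i[d]$, put
\[
g\cdot(r,t)=(r,(g|d_r)\,t).
\]

\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] If $g\in G_d$ leads from $i$ to $j$, then $g$ acts as an isomorphism of $B_i[d]$ onto $B_j[d]$.
\item[(ii)] If moreover $q\in E$ and $d\subseteq\dom q$, then $g^q$ leads from $i$ to $j$, and its action extends that of $g$.
\item[(iii)] For each $d\in D$ and each small set $Y$ of roles, some $q\in E$ has $d\subseteq\dom q$ and $d_r\subseteq\dom q$ for all $r\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), the action preserves roles, and the action of $g^{-1}$ is its inverse. Only the edges of clause 2 depend on more than roles. They are preserved because restriction is a homomorphism and left multiplication commutes with right multiplication by $k$. Part (ii) follows from $g^q|d=g$. For (iii), take one $p\in E_d$ and apply Lemma \ref{family} to the small set $\{p\}\cup\{p_r:r\in Y\}$.
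\end{proof}

Fix $i\neq j$. The element $[j][i]^{-1}$ of $G_\emptyset$ leads from $i$ to $j$. By Lemma \ref{local}, the actions of all the elements that lead from $i$ to $j$ form a non-empty family as in Lemma \ref{bf}. So $B_i$ and $B_j$ satisfy the same sentences. By Lemma \ref{rigid} they are rigid and not isomorphic. This refutes (e) of Theorem 1.

\section{Relational objects in a rigid graph}

The vertices of one $B_i$ can still be told apart by their roles. To prove Theorem 2, we build a graph in which every vertex plays every role infinitely often.

Let $J=R\times\omega$, a subset of $W$. For $j=(r,n)\in J$, let $o_j$ be the vertex $(r,(j,p_r))$ of $B_j$; it has role $r$. The vertices of our graph $\Pi$ are the functions $u$ on $J$ such that $u_j\in B_j$ for all $j$, and $u_j=o_j$ for all but finitely many $j$. Two of them are adjacent when they differ in exactly one coordinate and are adjacent in that coordinate. This weak Cartesian product is connected, because its factors are.

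The \emph{$j$-layer} through $u$ consists of the vertices that agree with $u$ outside $j$. It is an induced subgraph, isomorphic to $B_j$ by projection. So $\Pi$ contains $\Gamma$ as an induced subgraph.

\subsection{The graph is rigid}

Every edge lies in exactly one layer, and the three edges of a triangle lie in the same layer. Conversely, any two edges of $B_j$ are linked by a chain of edges in which consecutive ones lie in a common triangle. Indeed, an edge that avoids the apex forms a triangle with it, and $B_j$ without the apex is connected. Hence the edge sets of the layers are the classes of the equivalence relation generated by `lying in a common triangle'.

An automorphism $f$ of $\Pi$ therefore maps the $j$-layer through $u$ onto some $j'$-layer, and so induces an isomorphism of $B_j$ onto $B_{j'}$. By Lemma \ref{rigid}, $j'=j$ and $f(u)_j=u_j$. This holds for all $u$ and $j$, so $f$ is the identity.

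Writing $\sim$ for adjacency, consider now the formula
\begin{equation}\label{weak}
\exists z\,\neg(z\sim x\leftrightarrow z\sim y).
\end{equation}
It defines an irreflexive and symmetric relation. It holds of any two distinct vertices of $\Pi$, since otherwise their transposition would be an automorphism. So all distinct vertices are weakly discernible.

\subsection{Its vertices are indiscernible}

Indiscernibility is transitive, and any two vertices differ in finitely many coordinates. It is therefore enough to consider vertices $u,v$ that differ in a single coordinate $j_0$. Let $r$ be the role of $u_{j_0}$ and $r'$ that of $v_{j_0}$.

Take a natural number $l$ larger than the second components of $j_0$ and of the finitely many $j$ with $u_j\neq o_j$. Put
\[
j_n=(r,\,l+2n)\quad\text{for }n>0,\qquad j_n=(r',\,l+2|n|+1)\quad\text{for }n<0.
\]
The indices $j_n$, for $n\in\mathbb Z$, are distinct, and $u_{j_n}=v_{j_n}=o_{j_n}$ for $n\neq0$. Hence $u_{j_n}$ and $v_{j_{n+1}}$ always have the same role: it is $r$ if $n\geq0$, and $r'$ if $n<0$. Let $t_n$ and $t'_n$ be their respective second components.

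Call $(d,(g_n)_{n\in\mathbb Z})$ \emph{good} if $d\in D$ includes $d_r\cup d_{r'}$ and, for every $n$, the element $g_n\in G_d$ leads from $j_n$ to $j_{n+1}$ and satisfies
\[
g_n\cdot u_{j_n}=v_{j_{n+1}}.
\]
A good pair exists: take one $q\in E$ with domain $d=d_r\cup d_{r'}$, and put $g_n=(t'_nt_n^{-1})^q$.

Given a good pair, let $\Pi[d]$ be the induced subgraph on the vertices $y$ with $y_{j_n}\in B_{j_n}[d]$ for all $n$. It contains $u$ and $v$. For $y\in\Pi[d]$ define $F(y)$ by
\[
F(y)_{j_{n+1}}=g_n\cdot y_{j_n}\qquad(n\in\mathbb Z),
\]
leaving the other coordinates unchanged. For $n\neq-1,0$ we have $g_n\cdot o_{j_n}=o_{j_{n+1}}$. So $F(y)$ again differs from $o$ in only finitely many places, and the same holds for the inverse operation, defined by the $g_n^{-1}$. By Lemma \ref{local}(i), $F$ is an automorphism of $\Pi[d]$. By construction, $F(u)=v$.

Let $\mathcal F$ be the set of all these maps, and take $F\in\mathcal F$, given by $(d,(g_n))$. Let $Y$ be a small set of vertices. The roles of the $y_{j_n}$, for $y\in Y$ and $n\in\mathbb Z$, form an image of $Y\times\mathbb Z$, hence a small set. By Lemma \ref{local}(iii) there is $q\in E$ whose domain $d'$ includes $d$ and satisfies $Y\subseteq\Pi[d']$. The pair $(d',(g_n^q))$ is good. Its map extends $F$, and has $\Pi[d']$ as both domain and range.

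So Lemma \ref{bf} applies, and $u$ and $v$ satisfy the same formulas. This proves Theorem 2. It also refutes (d), and so completes the proof of Theorem 1.

\section{Extensions that discern nothing}

We turn to Theorem 3. The idea is to record the additional structure of $M^+$ in the indices of the graphs $B_i$, where automorphisms must respect it and formulas cannot read it.

For a finite sequence $\bar a\in M^{<\omega}$, let $\chi(\bar a)$ be its orbit under $\Aut(M^+)$. Carry out the construction of Sections 3 and 4 with any $\Gamma$, and with $\lambda$ so large that all these orbits belong to $W$. The domain of $N$ is the disjoint union of
\[
M,\qquad M^{<\omega},\qquad\{(\bar a,b):\bar a\in M^{<\omega},\ b\in B_{\chi(\bar a)}\}.
\]
Besides the relations of $M$, the structure $N$ has:
\begin{itemize}
\item a predicate for each of the three parts;
\item the ternary relation holding of $\bar a$, $a$, and the sequence obtained by appending $a$ to $\bar a$;
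\item the binary relation linking $(\bar a,b)$ to $\bar a$;
\item the binary relation linking $(\bar a,b)$ to $(\bar a,b')$ when $b$ and $b'$ are adjacent.
\end{itemize}

\begin{proof}[Proof of {\rm(i)}]
An automorphism $f$ of $N$ restricts to a permutation $h$ of $M$. The empty sequence is the only sequence not obtained by appending, so it is fixed. By induction on length, $f(\bar a)=h\bar a$ for every $\bar a$. Hence $f$ induces an isomorphism of $B_{\chi(\bar a)}$ onto $B_{\chi(h\bar a)}$. By Lemma \ref{rigid},
\[
\chi(h\bar a)=\chi(\bar a)\qquad\text{and}\qquad f(\bar a,b)=(h\bar a,b).
\]
So $h$ determines $f$. Since each relation of $M^+$ is a union of orbits, $h\in\Aut(M^+)$. Conversely, these same formulas extend any $h\in\Aut(M^+)$ to an automorphism of $N$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
A relation definable in $M$ is definable in $N$, by relativizing the formula to the old domain.

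For the converse, consider the triples $(h,d,(g_{\bar a}))$ of the following kind: $h$ is an elementary map of $M$ with small domain; $d\in D$; and for each $\bar a\in(\dom h)^{<\omega}$, the element $g_{\bar a}\in G_d$ leads from $\chi(\bar a)$ to $\chi(h\bar a)$. Such a triple gives a partial map of $N$,
\[
a\mapsto h(a),\qquad\bar a\mapsto h\bar a,\qquad(\bar a,b)\mapsto(h\bar a,\ g_{\bar a}\cdot b),
\]
defined for $a\in\dom h$, for $\bar a\in(\dom h)^{<\omega}$, and for $b\in B_{\chi(\bar a)}[d]$. By Lemma \ref{local}(i), it is a partial isomorphism. Every elementary $h$ with small domain occurs in a triple: take $d=\emptyset$ and $g_{\bar a}=[\chi(h\bar a)][\chi(\bar a)]^{-1}$.

These maps satisfy the hypothesis of Lemma \ref{bf}. Indeed, take a triple and a small set $Y\subseteq N$. Let $Y_0$ consist of the elements of $M$ that belong to $Y$, or that occur in a sequence $\bar a$ such that $\bar a$ or some $(\bar a,b)$ belongs to $Y$. This is an image of a subset of $Y\times\omega$, so it is small. By Lemma \ref{types}(ii), extend $h$ to an elementary $h'$ with small domain, whose domain and range include $Y_0$. By Lemma \ref{local}(iii), take $q\in E$ whose domain $d'$ includes $d$, and includes $d_r$ whenever $r$ is the role of some $b$ with $(\bar a,b)\in Y$. For $\bar a\in(\dom h')^{<\omega}$ put
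\[
g'_{\bar a}=
\begin{cases}
(g_{\bar a})^q&\text{if }\bar a\in(\dom h)^{<\omega},\\
\big([\chi(h'\bar a)][\chi(\bar a)]^{-1}\big)^q&\text{otherwise.}
\end{cases}
\]
The map given by $(h',d',(g'_{\bar a}))$ extends the old one, and its domain and range include $Y$.

Now, two finite tuples that satisfy the same formulas in $M$ correspond under an elementary map with finite domain. By Lemma \ref{bf}, they satisfy the same formulas in $N$. So a relation on $M$ that is definable in $N$ never separates them, and by Lemma \ref{types}(i) it is definable in $M$.
\end{proof}

\section{Consequences for quantum individuality}

Let $M$ be a bare set of $n\geq2$ objects, thought of as quanta of one kind. Under AC, every rigid extension of $M$ defines each of them. If AC fails, Theorem 3 gives a rigid extension in which every definable relation on these objects is invariant under all their permutations. The extension can say that there are exactly $n$ of them, but it can define neither one of them nor an ordering of them. This is the situation of a cardinal without an ordinal that Krause seeks in quasi-set theory. Here it arises, as regards definability, among pure sets with classical identity and in a structure with no symmetry at all.

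The same applies to any relational presentation of a quantum theory. Its automorphisms can be removed without making any new relation on its domain definable. The new points are indispensable for this: by the argument of Section 2.2, a rigid expansion on a well-orderable domain defines every element.

Theorem 2 bears directly on the dispute about relational objects. In $\Pi$, the negation of (\ref{weak}) is the Hilbert--Bernays definition of identity, and it defines true identity. PII-R holds there, and the structure is already rigid. Yet PII-A fails for every pair of distinct vertices. Thus the implication from PII-R to PII-A, for rigid structures and their own infinitary languages, is equivalent to the axiom of choice.

There is a similar consequence for the theory of logical constants. McGee's theorem says, in particular, that any permutation-invariant collection of structures of a finite signature on a fixed domain consists of the models on that domain of one sentence of $\Linf$. Suppose that AC fails, and take distinct vertices $u,v$ of $\Pi$. The structures $(\Pi,\{u\})$ and $(\Pi,\{v\})$ have the same domain and satisfy the same sentences, but no permutation carries one to the other. So McGee's theorem, like Krasner's, is equivalent to AC over ZF.

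\section{General discussion: is some extension enough?}

One may reply that the argument for individuality needs only \emph{some} extension that discerns, and not all rigid ones. With a name for each object this is trivial. With conjunctions over arbitrary sets it is also provable, since such conjunctions describe each member of a transitive set in terms of $\in$. But for the usual infinitary formulas, even this weaker claim is a choice principle. Recall that the Kinna--Wagner principle $\mathrm{KWP}_2$ says that every set injects into $\mathcal P(\mathcal P(\alpha))$ for some ordinal $\alpha$.

\begin{proposition}
Over ZF, $\mathrm{KWP}_2$ holds if and only if every structure has an extension in which any two distinct elements are absolutely discernible in $\Linf$.
\end{proposition}

\begin{proof}
Suppose that a bare set $Y$ has such an extension. Its signature is finite, so each formula of $\Linf$ for it is canonically coded by a set of ordinals. By Collection there is an $\alpha$ such that any two distinct elements of $Y$ are separated by a formula whose code is a subset of $\alpha$. Send $y\in Y$ to the set of those subsets of $\alpha$ that code a formula $\varphi(x)$ true of $y$. This is an injection of $Y$ into $\mathcal P(\mathcal P(\alpha))$.

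Conversely, let $e$ inject the domain of $M$ into $\mathcal P(\mathcal P(\alpha))$. Add to $M$ disjoint copies of $\alpha$ and $\mathcal P(\alpha)$, with predicates for the three parts. Add also the order of $\alpha$, membership between $\alpha$ and $\mathcal P(\alpha)$, and the relation $s\in e(a)$. By recursion, each $\xi<\alpha$ is defined by the formula $\delta_\xi(x)$ which says that $x$ is in the copy of $\alpha$ and that
\[
\forall y\Big(y<x\leftrightarrow\bigvee_{\eta<\xi}\delta_\eta(y)\Big).
\]
Each $s\subseteq\alpha$ is then defined by a conjunction indexed by $\alpha$, saying which ordinals belong to it. Two distinct elements $a,a'$ of $M$ are discerned by means of any $s$ that belongs to just one of $e(a)$ and $e(a')$.
\end{proof}

If ZF is consistent, it does not prove $\mathrm{KWP}_2$ (Monro [1973]). Nor does $\mathrm{KWP}_2$ imply AC, since in Cohen's basic model every set injects into the power set of an ordinal (Halpern \& L\'evy [1971]). So there are three claims, of strictly increasing strength:
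\begin{itemize}
\item[(i)] every structure has a rigid extension, which is a theorem of ZF;
\item[(ii)] every structure has an extension that satisfies PII-A in $\Linf$, which is $\mathrm{KWP}_2$;
\item[(iii)] every rigid structure satisfies PII-A in $\Linf$, which is AC.
\end{itemize}

Let me close with the limits of these results. They concern quantification over the elements of a structure, and I make no claim about second-order languages. They leave intact the fact that every object of ZF is the only member of its singleton. What they show is that the absence of symmetry is enough to distinguish objects by their definable properties exactly when the axiom of choice holds.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Blass, A. [1979], `Injectivity, projectivity, and the axiom of choice', \emph{Trans. Amer. Math. Soc.} 255, 31--59.

Blass, A. [1983], `Cohomology detects failures of the axiom of choice', \emph{Trans. Amer. Math. Soc.} 279, 257--269.

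Bonnay, D. \& Engstr\"om, F. [2018], `Invariance and definability, with and without equality', \emph{Notre Dame J. Formal Logic} 59; arXiv:1308.1565.

ChatGPT \& Ju, D. [2026], `Axioms and principles of linear orders and rigid graphs', arXiv:2612.36507.

Chen, J. \& Ju, D. [2026], `Frucht's theorem and other set-theoretic principles below the axiom of choice and the axiom of foundation', arXiv:2607.23891.

da Costa, N. C. A. \& Rodrigues, A. A. M. [2007], `Definability and invariance', \emph{Studia Logica} 86, 1--30.

Halpern, J. D. \& L\'evy, A. [1971], `The Boolean prime ideal theorem does not imply the axiom of choice', \emph{Proc. Sympos. Pure Math.} 13, Part I, 83--134.

Hamkins, J. D. \& Palumbo, J. [2012], `The rigid relation principle, a new weak choice principle', \emph{Math. Logic Quarterly} 58; arXiv:1106.4635.

Hammack, R., Imrich, W. \& Klav\v zar, S. [2011], \emph{Handbook of Product Graphs}, 2nd ed., CRC Press.

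Higman, G. \& Stone, A. H. [1954], `On inverse systems with trivial limits', \emph{J. London Math. Soc.} 29, 233--236.

Howard, P. [1985], `Subgroups of a free group and the axiom of choice', \emph{J. Symbolic Logic} 50, 458--467.

Howard, P. \& Tachtsis, E. [2016], `On rigid relation principles in set theory without the axiom of choice', \emph{Fund. Math.} 232, 199--226.

Karp, C. [1965], `Finite-quantifier equivalence', in \emph{The Theory of Models}, North-Holland, 407--412.

Krasner, M. [1938], `Une g\'en\'eralisation de la notion de corps', \emph{J. Math. Pures Appl.} 17, 367--385.

Krause, D. [2008], `Logical aspects of quantum (non-)individuality', arXiv preprint, December 2008.

McGee, V. [1996], `Logical operations', \emph{J. Philosophical Logic} 25, 567--580.

Monro, G. P. [1973], `Models of ZF with the same sets of sets of ordinals', \emph{Fund. Math.} 80, 105--110.

Muller, F. A. \& Saunders, S. [2008], `Discerning fermions', \emph{British J. Philos. Sci.} 59, 499--548.

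Nadel, M. \& Stavi, J. [1978], `$L_{\infty\lambda}$-equivalence, isomorphism and potential isomorphism', \emph{Trans. Amer. Math. Soc.} 236, 51--74.

Pinsky, B. [2023], `Frucht's theorem without choice', arXiv:2305.11382.

Rodrigues, A. A. M., Miranda Filho, R. C. \& de Souza, E. G. [2010], `Definability in infinitary languages and invariance by automorphisms', \emph{Reports on Math. Logic} 45, 119--133.

\endgroup
\end{document}
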